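\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\setm}{\setminus}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\trieq}{\trianglelefteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\dia}{\diamondsuit}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title{Strongly surjective linear orders and diamond principles}
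\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear order is \emph{strongly surjective} if it admits a monotone map onto each of its nonempty suborders. D. T. Soukup obtained a minimal, strongly surjective Aronszajn line from $\dia^+$, and showed that CH is consistent with all strongly surjective orders being countable. We narrow the gap between these results from both sides. The principle $\dia^*$ already yields a minimal, strongly surjective Countryman line. So does adding uncountably many Cohen reals to any model, which answers Soukup's question about the Cohen model. On the other hand, $\dia$ is not enough: after the Levy collapse of an inaccessible cardinal to $\aleph_2$, every strongly surjective linear order is countable. Without large cardinals, $\dia$ is consistent with no strongly surjective order containing a Suslin or a Countryman line.
\end{abstract}
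\maketitle

\section{Introduction}

An uncountable linear order $L$ can resemble its suborders in two dual ways. It is \emph{minimal} if it embeds into every uncountable $X\subseteq L$. It is \emph{strongly surjective} if every nonempty $X\subseteq L$ is the image of $L$ under a monotone map, in symbols $L\onto X$. The second notion is due to R. Camerlo, R. Carroy and A. Marcone, who showed that $\aleph_1$-dense sets of reals are strongly surjective under PFA \cite{CCM}. Later, L. Polymeris and C. Mart\'inez-Ranero found strongly surjective Countryman lines under $\mathrm{MA}_{\aleph_1}$ \cite{PMR}.

Our subject is what happens in the absence of forcing axioms. D. T. Soukup \cite{soukup} proved that uncountable strongly surjective orders must be Aronszajn if $2^{\aleph_0}<2^{\aleph_1}$, and also in the Cohen model. Repairing a construction of J. Baumgartner \cite{baum}, he used $\dia^+$ to build a minimal, strongly surjective Suslin line. He also showed that there are no uncountable strongly surjective orders in the model of CH where, by J. Moore's theorem \cite{moore}, $\omg$ and $-\omg$ are the only minimal uncountable orders. For minimality, more is known today: J. Cummings, T. Eisworth and Moore constructed a minimal Countryman line from $\dia$ \cite{CEM}, and R. Shalev obtained such lines from weaker assumptions, for instance by adding a Cohen real to a model of CH \cite{shalev}. How much guessing does strong surjectivity need?

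First, we lower the assumption of the existence theorem from $\dia^+$ to $\dia^*$. Theorem \ref{thm:exist} states that \emph{$\dia^*$ implies the existence of a minimal, strongly surjective Aronszajn line}; our line is Countryman rather than Suslin. The same construction works \emph{after adding uncountably many Cohen reals to an arbitrary model}. This gives a positive answer, for the Cohen model, to the problem in \cite[Section 6]{soukup} of whether the canonical models contain uncountable strongly surjective orders. The proof, in Section \ref{sec:exist}, combines a club version of the frozen cones of \cite{CEM} with a general method for building surjections, which is the topic of Section \ref{sec:sums}.

Second, we raise CH to $\dia$ in the non-existence theorem, so $\dia^*$ cannot be replaced by $\dia$ above. Theorem \ref{thm:none} states that, \emph{relative to an inaccessible cardinal, it is consistent that $\dia(E)$ holds for all stationary $E\subseteq\omg$ and every strongly surjective linear order is countable}. By \cite{CEM}, this model has minimal Aronszajn lines, so the two existence problems have different answers in it. Unlike Soukup's model of CH, ours uses a large cardinal, and we do not know if this is necessary. None is needed to rule out Suslin and Countryman examples (Theorem \ref{thm:nolarge}). The closest earlier result in this direction is due to H. Lamei Ramandi \cite[Theorem 2.3]{LR}: consistently with $\dia$, every Suslin tree has a dense subset into which it does not embed as a tree. We isolate two obstructions to strong surjectivity in Section \ref{sec:obstr}, and show in Section \ref{sec:none} that in the Levy model every Aronszajn line meets one of them.

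A few open problems are collected at the end.

\subsection{Notations}

A map $f$ is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$. An \emph{interval} of a linear order is a nonempty set of the form $(a,b)$, and a set is \emph{nowhere dense} if every interval has a subinterval disjoint from it. We write $I=\sum_{k\in K}I_k$ if $I$ is partitioned into nonempty sets $I_k$ so that $I_k<I_{k'}$ whenever $k<k'$. An infinite order is \emph{$\aleph_1$-dense} if there are $\aleph_1$ points between any two of its points. An order is \emph{ccc} if every family of pairwise disjoint intervals is countable.

An order is \emph{short} if it embeds neither $\omg$ nor $-\omg$. Each subset of a short order has a countable cofinal and coinitial subset. An \emph{Aronszajn line} is an uncountable short order with no uncountable suborder that embeds into $\mb R$; it necessarily has size $\aleph_1$. A \emph{Suslin line} is a non-separable ccc order. A \emph{Countryman line} is an uncountable order whose square is a countable union of chains in the coordinatewise order; such lines are Aronszajn. See \cite{baum,trees} for these facts.

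For a tree $T$, we write $T_\alpha$ for its $\alpha$th level, $T_{<\alpha}$ for the union of the earlier levels, and $t\uhr\alpha$ for the node below $t$ in $T_\alpha$. A \emph{subtree} is an uncountable, downward closed subset. An antichain is \emph{stationary} if it meets stationarily many levels.

The principle $\dia^*$ provides countable sets $\mc S_\delta\subseteq\mc P(\delta)$, for $\delta<\omg$, so that every $Y\subseteq\omg$ satisfies $Y\cap\delta\in\mc S_\delta$ for club many $\delta$. In contrast to $\dia^+$, the club itself need not be guessed. The principle $\dia(E)$ provides maps $h_\delta:\delta\to\delta$, for $\delta\in E$, so that every $f:\omg\to\omg$ satisfies $f\uhr\delta=h_\delta$ for stationarily many $\delta\in E$. The letter $M$ always denotes a countable elementary submodel of a large enough $H(\theta)$. For forcing we follow \cite{kunen}.

\section{On surjections onto iterated sums}\label{sec:sums}

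Suppose that $X$ is cut into convex pieces, these pieces are cut again, and so on. We show that a meager order $L$ maps onto $X$ provided that $L$ can imitate each single cut, and each point of $X$ is isolated after finitely many cuts.

\begin{dfn}
A linear order $K$ is \emph{available} in $L$ if every interval of $L$ contains a convex set of the form $\sum_{k\in K}I_k$, where no $I_k$ has a least or a greatest element.
\end{dfn}

\begin{lemma}\label{lm:sums}
Let $L$ be a short, dense linear order without endpoints which is a countable union of nowhere dense sets. Let $X$ be a nonempty short order, and let $\mc P_0=\{X\},\mc P_1,\mc P_2,\dots$ be partitions of $X$ into nonempty convex sets, each refining the previous one. Suppose that
\begin{enumerate}[(a)]
\item for all $m<\oo$ and $Y\in\mc P_m$, the naturally ordered set $K_{m,Y}=\{Z\in\mc P_{m+1}:Z\subseteq Y\}$ is available in $L$, and
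\item for all $y\in X$ there is $m$ with $\{y\}\in\mc P_m$.
\end{enumerate}
Then $L\onto X$.
\end{lemma}

A single step of the recursion below is the device of mapping a $\mb Z$-sequence of convex sets onto consecutive closed intervals, which is used in \cite[Section 2]{CCM} and \cite[Section 2]{soukup}.

\begin{proof}
Write $L$ as an increasing union of nowhere dense sets $D_m$. Call $(m,I,Y)$ a \emph{task} if $Y\in\mc P_m$ and $I\subseteq L$ is a nonempty convex set without endpoints. For each task we fix
\begin{enumerate}[(i)]
\item a non-decreasing sequence $(y_j)_{j\in\mb Z}$ in $Y$ with $Y=\bigcup_j[y_j,y_{j+1}]$, and
\item convex subsets $I^j=\sum_{Z\in K_{m,Y}}I^j_Z$ of $L$, for $j\in\mb Z$, so that $I^j\subseteq I\setm D_m$, $I^j<I^{j+1}$, the union of the $I^j$ is cofinal and coinitial in $I$, and no $I^j_Z$ has an endpoint.
\end{enumerate}
The first choice is possible as $Y$ is short. For the second, take an increasing, cofinal and coinitial sequence $(a_j)_{j\in\mb Z}$ in $I$, shrink each $(a_j,a_{j+1})$ to an interval disjoint from $D_m$, and apply (a). Each $(m+1,I^j_Z,Z)$ is again a task.

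Let $r_j(y)=\max(y_j,\min(y,y_{j+1}))$, the monotone retraction of $Y$ onto $[y_j,y_{j+1}]$. We define maps $f_{m,I,Y}:I\to Y$ for all tasks at once by
\[
f_{m,I,Y}(x)=\begin{cases}
y_j, &\text{if } I^{j-1}<x<I^j,\\
r_j\bigl(f_{m+1,I^j_Z,Z}(x)\bigr), &\text{if } x\in I^j_Z.
\end{cases}
\]
If $x\in D_n$, then the first case applies whenever $m\geq n$. So for each fixed $x$, this is a valid definition by downward recursion on $m$.

To see that the maps are monotone, fix $x<x'$ and $n$ with $x,x'\in D_n$. Consider a task with $x,x'\in I$. If no $I^j$ contains both points, as happens for all $m\ge n$, then $f_{m,I,Y}(x)\le f_{m,I,Y}(x')$ because $I^j$ is mapped into $[y_j,y_{j+1}]$. If $x\in I^j_Z$ and $x'\in I^j_{Z'}$ with $Z<Z'$, then $r_j$ is applied to a point of $Z$ and a point of $Z'$, and the inequality holds again. If both lie in one $I^j_Z$, we use downward induction on $m$.

To see that the maps are onto, fix $y\in X$ and $n$ with $\{y\}\in\mc P_n$. We check that $y$ is a value of $f_{m,I,Y}$ whenever $y\in Y$. For $m\geq n$ we have $Y=\{y\}$. For $m<n$, pick $j$ and $Z\in K_{m,Y}$ with $y\in[y_j,y_{j+1}]\cap Z$. By downward induction $y$ is a value of $f_{m+1,I^j_Z,Z}$, and $r_j(y)=y$.

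Thus $f_{0,L,X}$ witnesses $L\onto X$.
\end{proof}

\section{A minimal, strongly surjective Countryman line}\label{sec:exist}

This section is devoted to the following result.

\begin{theorem}\label{thm:exist}
Suppose that $\dia^*$ holds, or that the universe is obtained by adding uncountably many Cohen reals to some model of ZFC. Then there is a Countryman line which is strongly surjective and minimal.
\end{theorem}

We need some definitions. The length of a sequence $s$ is denoted by $|s|$, and $\mb Q^+$ is the set of positive rationals. Let $\alpha<\omg$. We call $m:\alpha\to\mb Q$ a \emph{step function} if there is a finite $J\subseteq\alpha$ so that $m(\eta)=m(\xi)$ whenever $\eta<\xi<\alpha$ and $J\cap(\eta,\xi]=\emptyset$. There are countably many step functions on $\alpha$, and each is bounded. Two sequences $s,t:\alpha\to\mb Q^+$ are \emph{equivalent} if $s-t$ is a step function. We call $t$ \emph{divergent} if $\{\xi:t(\xi)\le n\}$ is finite for every $n<\oo$; this depends only on the class of $t$.

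A \emph{full tree} of height $\gamma\le\omg$ is a set $T=\bigcup_{\alpha<\gamma}T_\alpha$, closed under initial segments, where each $T_\alpha$ is a single equivalence class of divergent sequences $\alpha\to\mb Q^+$. Its levels are countable. For $s\in T$ and $n<\oo$, the corresponding \emph{frozen cone} is
\[
T[s,n]=\{t\in T: s\subseteq t\text{ and }t(\xi)\ge n\text{ whenever }|s|\le\xi<|t|\}.
\]
Note that if $s,t\in T$ and $|s|\le|t|$, then
\begin{equation}\label{eq:write}
s\cup\bigl((t+n)\uhr[|s|,|t|)\bigr)\in T[s,n].
\end{equation}
In particular, $T[s,n]$ meets every level of $T$ from $|s|$ on.

\begin{dfn}
A full tree $T$ of height $\omg$ is \emph{club frozen} if for every downward closed $S\subseteq T$ there is a club $C$ of limit ordinals with the following property: whenever $\delta\in C$ and $t\in S\cap T_\delta$, there are $\xi<\delta$ and $n<\oo$ so that $t\in T[t\uhr\xi,n]\subseteq S$.
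\end{dfn}

Frozen cones, the operation in \eqref{eq:write}, and their use in proving minimality come from \cite[Section 3]{CEM}, where every subtree is made to contain one frozen cone. For surjections we need the cones to \emph{cover} the subtree on a club of levels. This is also why our modifications, unlike those of \cite{CEM}, may jump at limit ordinals.

\begin{lemma}\label{lm:tree}
Under either assumption of Theorem \ref{thm:exist}, there is a club frozen tree.
\end{lemma}

\begin{proof}
We choose divergent sequences $t_\alpha:\alpha\to\mb Q^+$ by recursion, and let $T_\alpha$ be the class of $t_\alpha$. Put $t_0=\emptyset$ and $t_{\alpha+1}=t_\alpha\cat1$.

Suppose that $\delta$ is a limit and the full tree $T_{<\delta}$ is given. Let $Q_\delta=T_{<\delta}\times\oo$, where $(s',n')\le(s,n)$ iff $s'\in T_{<\delta}[s,n]$ and $n'\ge n$. By \eqref{eq:write}, the set $\{(s,n):|s|\ge\gamma,\ n\ge k\}$ is dense for all $\gamma<\delta$ and $k<\oo$. We will pick a filter $H_\delta\subseteq Q_\delta$ meeting all these sets, and let $t_\delta=\bigcup\{s:(s,n)\in H_\delta\}$. If $(s,n)\in H_\delta$, then $t_\delta\geq n$ on $[|s|,\delta)$. So $t_\delta$ is divergent, and $T_{<\delta}\cup T_\delta$ is a full tree.

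Let $A\subseteq T_{<\delta}$ and let $m$ be a step function on $\delta$. We abbreviate $s\pm (m\uhr|s|)$ as $s\pm m$. Let $D_{A,m}$ be the set of $(s,n)\in Q_\delta$ so that either
\begin{enumerate}[(i)]
\item $s+m\notin A$, or
\item $s+m\in A$, and for some $k<\oo$ we have $T_{<\delta}[s+m,k]\subseteq A$ and $n+m(\xi)\ge k$ for all $\xi<\delta$.
\end{enumerate}
This set is dense. Indeed, let $(s,n)$ satisfy $s+m\in A$. Take $b<\oo$ with $-b\le m\le b$ and let $k=n+b+1$. If $T_{<\delta}[s+m,k]\subseteq A$, then $(s,k+b)$ satisfies (ii). Otherwise pick $u\in T_{<\delta}[s+m,k]\setm A$. Then $u-m$ extends $s$ by terms which are at least $n+1$, so $(u-m,n)$ is a condition below $(s,n)$, and it satisfies (i).

Say that $A$ is \emph{sealed at $\delta$} if $H_\delta$ meets $D_{A,m}$ for all $m$. It suffices to arrange that
\begin{equation}\label{eq:seal}
\text{for each $S\subseteq T$, the set $S\cap T_{<\delta}$ is sealed at $\delta$ for club many $\delta$.}
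\end{equation}
To see this, let $S$ be downward closed. Shrink the club from \eqref{eq:seal} to a club $C$ of limit ordinals $\delta$ so that, for all $s\in T_{<\delta}$ and $k<\oo$, $T_{<\delta}[s,k]\subseteq S$ implies $T[s,k]\subseteq S$. Let $\delta\in C$ and $t=t_\delta+m\in S\cap T_\delta$, and pick $(s,n)\in H_\delta\cap D_{S\cap T_{<\delta},m}$. As $s+m=t\uhr|s|\in S$, case (ii) holds for some $k$. Then $t\in T[s+m,k]\subseteq S$, as required.

For coding, fix a list $(m^\alpha_i)_{i<\oo}$ of the step functions on each $\alpha$. Let $e(\oo\cdot\alpha+i)$ be $t_\alpha+m^\alpha_i$ if all terms of this sequence are positive, and $t_\alpha$ otherwise. If $S\subseteq T$ and $Y=e^{-1}[S]$, then $S\cap T_{<\delta}=e[Y\cap\delta]$ whenever $\delta=\oo\cdot\delta$.

Under $\dia^*$, choose $H_\delta$ to seal $e[a]$ for every $a\in\mc S_\delta$. This involves countably many dense sets, and \eqref{eq:seal} follows.

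In the Cohen case, we absorb all but $\aleph_1$ of the Cohen reals into the ground model $V$. So the universe is $V[G]$, where $G=(c_\alpha)_{\alpha<\omg}$ is a generic sequence of Cohen reals in $\oo^\oo$. Choose the lists $(m_i^\alpha)_{i<\oo}$ in $V$, along with an $\oo$-enumeration of $(\oo\cdot\delta)\times\oo$ for each limit $\delta$. Through $e$, the latter gives an enumeration $(q_i)_{i<\oo}$ of $Q_\delta$. Let $p_0=(\emptyset,0)$. Let $p_{i+1}=q_{c_\delta(i)}$ if this condition is below $p_i$, and $p_{i+1}=p_i$ otherwise. Let $H_\delta$ be the filter generated by the $p_i$.

This recursion is absolute, so $e\uhr\oo\cdot\delta$ and $(q_i)_{i<\oo}$ belong to $V[G\uhr\delta]$. Since $c_\delta$ is Cohen over that model, $H_\delta$ meets all dense subsets of $Q_\delta$ which lie in it. Hence every $A\subseteq T_{<\delta}$ from $V[G\uhr\delta]$ is sealed at $\delta$. Finally, by the ccc, each $Y\subseteq\omg$ in $V[G]$ satisfies $Y\cap\delta\in V[G\uhr\delta]$ for club many $\delta$. So \eqref{eq:seal} holds again.
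\end{proof}

Now let $T$ be any full tree of height $\omg$. We order it lexicographically: $s<t$ iff $s\subsetneq t$, or $s(\xi)<t(\xi)$ at the first $\xi$ where they differ. Our line is
\[
L=\{x\in T: x\text{ has a last term, and this term is less than }1\}.
\]
For $s\in T$ and $1\le n<\oo$, let
\[
L_s=\{x\in L:s\subsetneq x\}\quad\text{and}\quad B^n_s=\{x\in L_s:x(|s|)<n\}.
\]
These are nonempty convex subsets of $L$. They have no endpoints, because the possible values of $x(|s|)$ form the sets $\mb Q^+$ and $\mb Q\cap(0,n)$, respectively. Moreover, for $v\in T$ and $n\geq1$,
\begin{equation}\label{eq:blocks}
L_v=\sum_{u\in T[v,n]}B^n_u.
\end{equation}
Indeed, for $x\in L_v$ there is a least $\xi\ge|v|$ with $x(\xi)<n$, and $u=x\uhr\xi$ is the only member of $T[v,n]$ with $x\in B^n_u$. If $u<u'$ are in $T[v,n]$, then $B^n_u<B^n_{u'}$. This is clear if $u$ and $u'$ are incomparable in the tree, and follows from $u'(|u|)\ge n$ if $u\subsetneq u'$.

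\begin{lemma}\label{lm:line}
\begin{enumerate}[(1)]
\item $L$ is dense, has no endpoints, and is a countable union of nowhere dense sets.
\item $L_s$ is isomorphic to $L$ for all $s\in T$.
\item Every nonempty countable order is available in $L$, and so is $T[v,n]$ for all $v\in T$ and $n\ge1$.
\item $L$ embeds into every $T[v,n]$.
\item $L$ is a Countryman line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a<b$ in $T$. If $a\subsetneq b$, let $c=a\cat(b(|a|)/2)$. Otherwise let $c=(a\uhr\xi)\cat q$, where $\xi$ is the first difference of $a$ and $b$, and $a(\xi)<q<b(\xi)$. In both cases $|c|$ is a successor ordinal, $|c|\le|b|$, and all extensions of $c$ lie between $a$ and $b$. So $L=L_\emptyset$ is dense without endpoints, and each of its intervals contains some $L_c$.

The set $A_k$ of those $x\in L$ with exactly $k$ terms below $1$ is an antichain of $T$, and $L=\bigcup_{k<\oo}A_k$. Given $c$, either $L_c$ misses $A_k$, or there is $a\in A_k\cap L_c$, and then $L_a\subseteq L_c$ misses $A_k$. So $A_k$ is nowhere dense.

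(2) Fix a countable limit $\gamma>|s|$, and let
\[
P_s=\{x\in L_s:|x|<\gamma\}\cup\{w\in T_\gamma:s\subseteq w\}.
\]
The order $L_s$ arises from $P_s$ by replacing each point $w$ of the second kind with $L_w$. By \eqref{eq:write} with $n=0$, the orders $L_w$ for $w\in T_\gamma$ are pairwise isomorphic. The order $P_s$ is countable and has no endpoints. Both kinds of points are dense in it: given $a<b$ in $P_s$, take $c$ as in (1), and consider $c\cat\frac12$ and an extension of $c$ in $T_\gamma$. The same holds for $P_\emptyset$, defined with the same $\gamma$. A back-and-forth argument gives an isomorphism $P_s\to P_\emptyset$ which respects the two kinds, and it lifts to an isomorphism $L_s\to L$.

(3) By (1) and (2), every interval of $L$ contains a convex copy of every $L_v$. So $T[v,n]$ is available by \eqref{eq:blocks}. If $K$ is countable and nonempty, write $\mb Q^+=\sum_{k\in K}R_k$ with each $R_k$ isomorphic to $\mb Q$. Then $L=\sum_{k\in K}\{x\in L:x(0)\in R_k\}$, and these summands have no endpoints.

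(4) Adding $n$ to all terms from position $|v|$ on embeds $L_v$ into $T[v,n]$. Now use (2).

(5) We adapt S. Todorcevic's argument for coherent sequences \cite{walks}. By symmetry, it is enough to cover the pairs $(x,y)\in L^2$ with $|x|\le|y|$ by countably many chains. For such a pair, fix a finite $J\subseteq|x|$ with $0\in J$ which witnesses that $(y\uhr|x|)-x$ is a step function. Fix an integer $N\ge1$ with $x(\xi),y(\xi)\le N$ for all $\xi\in J$, and let
\[
F=\{\xi<|x|:x(\xi)\le N\}\cup\{\xi<|y|:y(\xi)\le N\}.
\]
This is a finite superset of $J$. The \emph{type} of $(x,y)$ consists of $N$ and the list of the pairs $(x(\xi),y(\xi))$ for $\xi\in F$, in increasing order of $\xi$, with a blank where $x(\xi)$ is undefined. There are countably many types.

Let $(x',y')$, with associated sets $J'$ and $F'$, have the same type as $(x,y)$. We show that the two pairs are comparable, and may assume $x\neq x'$. As $x$ and $x'$ lie in the same antichain $A_k$, there is a least $\gamma<\min(|x|,|x'|)$ with $(x(\gamma),y(\gamma))\ne(x'(\gamma),y'(\gamma))$. Then $F\cap\gamma=F'\cap\gamma$, so equality of the types gives $\gamma\notin F\cap F'$. Say $\gamma\notin F'$.

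If $\gamma\in J$, then $x(\gamma),y(\gamma)\le N<x'(\gamma),y'(\gamma)$, so $x<x'$ and $y<y'$. Otherwise $\gamma>0$, and we let $\eta=\max(F\cap\gamma)$. As $(\eta,\gamma]$ misses $J\cup J'$,
\[
y(\gamma)-x(\gamma)=y(\eta)-x(\eta)=y'(\eta)-x'(\eta)=y'(\gamma)-x'(\gamma).
\]
So $x'(\gamma)-x(\gamma)=y'(\gamma)-y(\gamma)\neq0$, and $x<x'$ iff $y<y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $T$ be club frozen and let $L$ be the Countryman line defined above. Fix a nonempty $X\subseteq L$. Let $S=\{t\in T:t\subseteq x\text{ for some }x\in X\}$, and let $C$ be the club given for $S$. Put $X_v=X\cap L_v$. Let $n(v)$ be the least integer $n\ge1$ with $T[v,n]\subseteq S$, if there is one.

If $n(v)$ is defined, we let $X_{v,u}=X\cap B_u^{n(v)+1}$ for $u\in T[v,n(v)+1]$. Each of these sets is nonempty, because $u\cat n(v)\in T[v,n(v)]\subseteq S$. So \eqref{eq:blocks} gives
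\begin{equation}\label{eq:X}
X_v=\sum_{u\in T[v,n(v)+1]}X_{v,u}.
\end{equation}

Minimality follows at once. If $X$ is uncountable, pick $\delta\in C$ and $v\in S\cap T_\delta$. Then $n(v)$ is defined, and $X$ contains a copy of $T[v,n(v)+1]$ by \eqref{eq:X}. By Lemma \ref{lm:line}(4), $X$ contains a copy of $L$.

To prove $L\onto X$, we define partitions $\mc P_m$ of $X$ as in Lemma \ref{lm:sums}. Each member of $\mc P_{2i}$ will be either a singleton which has been \emph{set aside}, or a set $X_v$ labelled by a node $v$ with $|v|\in C\cup\{0\}$. Singletons which are set aside stay in all later partitions. We begin with $\mc P_0=\{X_\emptyset\}$. A labelled set $X_v\in\mc P_{2i}$ is cut in two steps.

\emph{Step 1.} If $n(v)$ is defined, put the sets $X_{v,u}$ from \eqref{eq:X} into $\mc P_{2i+1}$. If not, put the single set $X_{v,v}=X_v$ into $\mc P_{2i+1}$.

\emph{Step 2.} Given $X_{v,u}\in\mc P_{2i+1}$, let $\gamma$ be the least member of $C$ above $|u|$. For $x\in X_{v,u}$ with $|x|<\gamma$, put $\{x\}$ into $\mc P_{2i+2}$ and set it aside. For $x\in X_{v,u}$ with $|x|>\gamma$, put $X_{x\uhr\gamma}$ into $\mc P_{2i+2}$, with label $x\uhr\gamma$. No member of $L$ has length $\gamma$, and whether a point of $X$ lies in $X_{v,u}$ depends only on its restriction to $|u|+1$. So this partitions $X_{v,u}$ into countably many convex sets.

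Condition (a) of Lemma \ref{lm:sums} holds by Lemma \ref{lm:line}(3). The next claim gives (b).

\begin{claim}
Every $x\in X$ is set aside after finitely many steps.
\end{claim}

\begin{proof}
Otherwise there are initial segments $v_0\subseteq u_0\subsetneq v_1\subseteq u_1\subsetneq\cdots$ of $x$ with $x\in X_{v_i,u_i}\in\mc P_{2i+1}$. Then $\delta=\sup_i|v_i|\in C$ and $t=x\uhr\delta\in S\cap T_\delta$. Take $\xi<\delta$ and $n<\oo$ with $t\in T[t\uhr\xi,n]\subseteq S$. As $t$ is divergent, there is $i$ so that $|v_i|\ge\xi$ and $t\ge n+2$ on $[|v_i|,\delta)$. Now $T[v_i,n+1]\subseteq T[t\uhr\xi,n]\subseteq S$, so $n(v_i)$ is defined and at most $n+1$. Since $x\in X_{v_i,u_i}$, we get $x(|u_i|)<n(v_i)+1\le n+2$. This contradicts $|v_i|\le|u_i|<\delta$.
\end{proof}

By Lemma \ref{lm:line}(1) and (5), the remaining assumptions of Lemma \ref{lm:sums} hold as well. Hence $L\onto X$.
\end{proof}

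\section{When an Aronszajn line is not strongly surjective}\label{sec:obstr}

In this section, $L=(\omg,\tri)$ is an Aronszajn line and $<$ is the order of the ordinals. For $\alpha\le x<\omg$, let $[x]_\alpha$ be the set of $y\in\omg\setm\alpha$ so that no ordinal below $\alpha$ lies $\tri$-between $x$ and $y$. These sets are convex in $L$ and partition $\omg\setm\alpha$. They form the $\alpha$th level of a tree $T(L)$, in which the predecessors of $[x]_\alpha$ are the nodes $[x]_\beta$ for $\beta<\alpha$; nodes on different levels are regarded as distinct. Two nodes are incomparable iff they are disjoint. It is well known that $T(L)$ is an Aronszajn tree (see \cite{trees} or \cite[Section 2]{PMR}).

The first obstruction is a stationary antichain in $T(L)$. Trees without such antichains are the almost Suslin trees of K. Devlin and S. Shelah \cite{DS}. The idea of filling a cut exactly when its predicted preimage is empty is borrowed from the weak diamond argument for real types in \cite[Section 3]{soukup}.

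\begin{lemma}\label{lm:stat}
Suppose that $\dia(E)$ holds and that $T(L)$ has an antichain $\{a_\delta:\delta\in E\}$ with $\Ht(a_\delta)=\delta$. Then $L$ is not strongly surjective.
\end{lemma}

\begin{proof}
Pick $x_\delta\in a_\delta$ and let $Y=\{x_\delta:\delta\in E\}$. List the intervals of $L$ which meet $Y$ in an uncountable set as $(I_i)_{i<\omg}$. Choose $\delta_i\in E$ with $x_{\delta_i}\in I_i$ and $\delta_i>\sup_{j<i}\delta_j$. The set $E_0=\{\delta_i:i<\omg\}$ contains none of its limit points, so it is nonstationary.

Let $(h_\delta)_{\delta\in E}$ witness $\dia(E)$. Say that $z\in L$ \emph{fits at $\delta$} if, for all $\xi<\delta$,
\[
h_\delta(\xi)\tri x_\delta\ \Rightarrow\ \xi\tri z\qquad\text{and}\qquad x_\delta\tri h_\delta(\xi)\ \Rightarrow\ z\tri\xi.
\]
Let $X$ consist of those $x_\delta$ for which $\delta\in E_0$ or no point fits at $\delta$. Note that $X$ meets every $I_i$.

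Suppose that $f:L\onto X$. Take $M$ containing $L$, $Y$ and $f$ so that $\delta=M\cap\omg\in E\setm E_0$ and $h_\delta=f\uhr\delta$. If $x_\delta$ were in $X$, then any preimage of it would fit at $\delta$, against the definition of $X$. So $x_\delta\notin X$, and some $z$ fits at $\delta$.

Now $f(z)=x_\gamma$ for some $\gamma\neq\delta$, so $f(z)\notin a_\delta=[x_\delta]_\delta$. By symmetry, assume $f(z)\tri x_\delta$. Then there is $a<\delta$ with $f(z)\trieq a\tri x_\delta$. Split the points $y\in Y$ with $a\tri y$ into two sets $Y_0,Y_1\in M$, putting $y$ into $Y_0$ iff $Y\cap(a,y)$ is countable. Since $Y_0$ has a countable cofinal subset, it is countable, and so $Y_0\subseteq M$. As $x_\delta\notin M$, we have $x_\delta\in Y_1$. Since $Y_1$ has a countable coinitial subset which belongs to $M$, there is $b\in Y_1\cap M$ with $b\tri x_\delta$.

The interval $(a,b)$ is one of the $I_i$, so it meets $X$. By elementarity, there is $\xi<\delta$ with $a\tri f(\xi)\tri b$. Then $h_\delta(\xi)\tri x_\delta$, so $\xi\tri z$. This gives $f(\xi)\trieq f(z)\trieq a$, a contradiction.
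\end{proof}

The second obstruction concerns ccc suborders, and comes from a rigidity property of $\sigma$-closed extensions. It is a counterpart for surjections of Lamei Ramandi's result on tree embeddings \cite[Section 2]{LR}.

\begin{lemma}\label{lm:rigid}
Suppose that $K\subseteq L$ is $\aleph_1$-dense and ccc, and $\mb P$ is $\sigma$-closed. Then every monotone map $L\to K$ in $V^{\mb P}$ whose range is dense in $K$ belongs to $V$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot f$ is such a map. We find $q\le p$ which decides all values of $\dot f$. All intervals in this proof are intervals of $K$.

For $r\le p$, call an interval $(a,b)$ \emph{$r$-ambiguous} if there are $z\in L$ and $r_0,r_1\le r$ so that
\[
r_0\Vdash\dot f(z)\trieq a\quad\text{and}\quad r_1\Vdash b\trieq\dot f(z).
\]
Call it \emph{$r$-clear} if none of its subintervals is $r$-ambiguous. Both properties pass to subintervals, and an $r$-clear interval is $r'$-clear for all $r'\le r$. Let $\mc A_r$ be a maximal disjoint family of intervals each of which is $r$-ambiguous or $r$-clear. Then $\mc A_r$ is countable, and every interval meets one of its members.

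Take $M$ containing all these objects, and let $\delta=M\cap\omg$. The countable set $K\cap M$ is nowhere dense in $K$, as otherwise an interval of $K$ would embed into $\mb R$. Let $\mc J$ be a maximal disjoint family of intervals which miss $M$. Again, $\mc J$ is countable and every interval meets one of its members.

\begin{claim}
Suppose that $r\le p$ is in $M$, that $J\in\mc J$ is not $r$-clear, and that $t\in T(L)_\delta$. Then some $r'\le r$ in $M$ forces $\dot f[t]\cap J=\emptyset$.
\end{claim}

\begin{proof}
$J$ meets some $(a,b)\in\mc A_r\subseteq M$. As $a,b\notin J$, we have $J\subseteq(a,b)$. So $(a,b)$ is not $r$-clear, and hence it is $r$-ambiguous. Take witnesses $z,r_0,r_1$ in $M$. The convex set $t$ omits $z$. If it lies to the left of $z$ then $r'=r_0$ works, and otherwise $r'=r_1$ does.
\end{proof}

Since $\mc J\times T(L)_\delta$ is countable, we can build a decreasing sequence $(p_n)_{n<\oo}$ of conditions from $M$ below $p$ so that
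\begin{enumerate}[(i)]
\item for each $z<\delta$, some $p_n$ decides $\dot f(z)$, necessarily as a member of $M$, and
\item for each $J\in\mc J$ and $t\in T(L)_\delta$, there is $n$ so that $J$ is $p_n$-clear or $p_n\Vdash\dot f[t]\cap J=\emptyset$.
\end{enumerate}
Let $q$ be a lower bound. If some $J\in\mc J$ were not $q$-clear, then by (i) and (ii), $q$ would force that the range of $\dot f$ misses $J$. So every $J\in\mc J$ is $q$-clear, and therefore no interval is $q$-ambiguous. As $K$ is dense, no two extensions of $q$ can give different values to any $\dot f(z)$.
\end{proof}

\begin{cor}\label{cor:suslin}
Suppose that $L$ has an uncountable ccc suborder, or that $T(L)$ has a Suslin subtree. If $\mb P$ is $\sigma$-closed and adds a subset of $\omg$, then $L$ is not strongly surjective in $V^{\mb P}$.
\end{cor}

\begin{proof}
Every uncountable $Y\subseteq L$ has an $\aleph_1$-dense suborder $K$. Indeed, identify two points of $Y$ if only countably many points of $Y$ lie between them. The classes are convex in $Y$, and they are countable since $L$ is short. Let $K$ contain one point from each class.

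If $Y$ is ccc, then so is $K$. If instead $W\subseteq T(L)$ is a Suslin subtree, pick $x_w\in w$ for $w\in W$ and start from $Y=\{x_w:w\in W\}$. Each interval $(a,b)$ of $K$ is uncountable, so it contains some $x_w$ with $\Ht(w)>a,b$. The whole set $w$ then lies between $a$ and $b$. So disjoint intervals of $K$ give incomparable nodes of $W$, and $K$ is ccc in this case too.

By a recursion of length $\omg$, split $K$ into two uncountable dense sets $K_0$ and $K_1$. In $V^{\mb P}$, let $X$ be the union of $K_0$ and a new subset of $K_1$. A map $L\onto X$ would belong to $V$ by Lemma \ref{lm:rigid}, but its range does not.
\end{proof}

\section{A model of $\dia$ without uncountable strongly surjective linear orders}\label{sec:none}

Let $\Col(\omg,{<}\kappa)$ be the Levy collapse with countable conditions, and let $\Add(\omg,\oo_2)$ add $\aleph_2$ subsets of $\omg$ with countable conditions. We prove the following two theorems.

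\begin{theorem}\label{thm:none}
If $\kappa$ is inaccessible, then $\Col(\omg,{<}\kappa)$ forces that $\dia(E)$ holds for all stationary $E\subseteq\omg$ and that every strongly surjective linear order is countable.
\end{theorem}

\begin{theorem}\label{thm:nolarge}
If CH holds, then $\Add(\omg,\oo_2)$ forces that $\dia(E)$ holds for all stationary $E\subseteq\omg$ and that no strongly surjective linear order contains a Suslin line or a Countryman line.
\end{theorem}

In view of Section \ref{sec:obstr}, we have to add stationary antichains by $\sigma$-closed forcing. Let $\mb A$ be the set of countable sequences of countable ordinals, ordered by end extension. It is equivalent to the usual poset for adding one Cohen subset of $\omg$.

\begin{dfn}
A sequence $(U_i)_{i<\omg}$ of downward closed subsets of an Aronszajn tree $T$ is \emph{splitting} if, for every subtree $W\subseteq T$ and every $h:\omg\to\omg$, there are $i<\omg$ and $w\in W$ so that
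\[
h(i)\le\Ht(w),\qquad w\uhr h(i)\in U_i\qquad\text{and}\qquad w\notin U_i.
\]
\end{dfn}

\begin{mlemma}\label{lm:main}
If an Aronszajn tree $T$ has a splitting sequence, then $\mb A$ forces that $T$ has a stationary antichain.
\end{mlemma}

Splitting sequences come from two sources.

\begin{lemma}\label{lm:split}
\begin{enumerate}[(1)]
\item Let $T$ be an Aronszajn tree without Suslin subtrees, and let $\mb P$ be a $\sigma$-closed poset which collapses $2^{\aleph_1}$ to $\aleph_1$. Then $T$ has a splitting sequence in $V^{\mb P}$.
\item If an Aronszajn line $L=(\omg,\tri)$ contains a Countryman line, then some subtree of $T(L)$ has a splitting sequence.
\end{enumerate}
\end{lemma}

We first derive the theorems from these lemmas.

\begin{proof}[Proof of Theorems \ref{thm:none} and \ref{thm:nolarge}]
Let $G$ be generic for either poset. We use the following standard facts (see \cite{kunen}). By the chain condition, each subset of $\omg$ in $V[G]$ lies in a model $V_0=V[G\uhr\alpha]$ given by a proper initial part of the product. The rest of the product is $\sigma$-closed in $V_0$ and has $\mb A$ as a factor. The poset $\mb A$ forces $\dia(E)$ for each stationary $E$ of its ground model. Finally, $\sigma$-closed forcing preserves stationary subsets of $\omg$, $\dia(E)$-sequences and Aronszajn trees.

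It follows that $V[G]$ satisfies $\dia(E)$ for all stationary $E\subseteq\omg$, and hence CH. Suppose that $L$ is uncountable and strongly surjective in $V[G]$. By \cite[Section 3]{soukup}, $2^{\aleph_0}<2^{\aleph_1}$ implies that every uncountable strongly surjective order is Aronszajn. So we may assume that $L=(\omg,\tri)$ is an Aronszajn line. Choose $V_0$ as above with $L\in V_0$. Then $L$ is Aronszajn in $V_0$ too, and $T(L)$ is the same in both models.

Consider the Levy collapse. By Corollary \ref{cor:suslin}, applied in $V_0$, the tree $T(L)$ has no Suslin subtree in $V_0$. As $\kappa$ is inaccessible in $V_0$, the rest of the forcing is equivalent to $\Col(\omg,\mu)\times\mb A\times\mb S$, where $(2^{\aleph_1})^{V_0}\le\mu<\kappa$ and $\mb S$ is $\sigma$-closed. The first factor adds a splitting sequence for $T(L)$ by Lemma \ref{lm:split}(1), and does not change $\mb A$. The second adds a stationary antichain by Main Lemma \ref{lm:main}, and the third keeps it stationary. This contradicts Lemma \ref{lm:stat} in $V[G]$, and proves Theorem \ref{thm:none}.

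Now consider $\Add(\omg,\oo_2)$. If $L$ contains a Suslin line, we may assume that this suborder is in $V_0$. It is uncountable and ccc there, which contradicts Corollary \ref{cor:suslin}. If $L$ contains a Countryman line, we may assume that $V_0$ contains it, together with a cover of its square by countably many chains. By Lemma \ref{lm:split}(2) and Main Lemma \ref{lm:main}, $T(L)$ has a stationary antichain in $V[G]$. This again contradicts Lemma \ref{lm:stat}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Main Lemma \ref{lm:main}]
Let $(U_i)_{i<\omg}$ be splitting, and let $g:\omg\to\omg$ be the generic sequence. For $t\in T$ and $\beta<\Ht(t)$, let $e_t(\beta)$ be the least $\eta$ so that
\[
\beta<\eta<\Ht(t)\quad\text{and}\quad t\uhr\eta\notin U_{g(\beta)},
\]
if there is one. Let $A_\beta$ be the set of $t\in T$ for which all terms of the sequence $\beta,e_t(\beta),e_t(e_t(\beta)),\dots$ are defined and have supremum $\Ht(t)$. If $t<t'$ then $e_{t'}$ extends $e_t$, so $A_\beta$ is an antichain. All members of $A_\beta$ have height above $\beta$. So by the pressing down lemma, it suffices to show that $\bigcup_{\beta<\omg}A_\beta$ meets stationarily many levels.

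Fix $p\in\mb A$ and a name $\dot C$ for a club. Take $M$ containing $p$, $\dot C$, $T$ and $(U_i)_{i<\omg}$. Let $\delta=M\cap\omg$, and fix any $t\in T_\delta$.

\begin{claim}
Let $r\in\mb A\cap M$, and let $D\in M$ be dense and open in $\mb A$. Then there are $i<\delta$ and $r'\in D\cap M$ extending $r\cat i$ so that $|r'|$ is the least $\eta$ with $t\uhr\eta\notin U_i$.
\end{claim}

\begin{proof}
There is a sequence $(r_i)_{i<\omg}\in M$ so that $r_i\in D$ extends $r\cat i$ and $h(i)=|r_i|$ is above $i$. Let $W$ be the set of $w\in T$ so that, for all $i<\omg$,
\[
\text{if }h(i)\le\Ht(w)\text{ and }w\uhr h(i)\in U_i,\text{ then }w\in U_i.
\]
Since each $U_i$ is downward closed, so is $W$. As the sequence is splitting, $W$ is not a subtree, so it is countable. Also $W\in M$, and hence $t\uhr\zeta\notin W$ for some $\zeta<\delta$.

Thus there is $i$ with $i<h(i)\le\zeta$, $t\uhr h(i)\in U_i$ and $t\uhr\zeta\notin U_i$. The least $\eta$ with $t\uhr\eta\notin U_i$ satisfies $h(i)<\eta\le\zeta$. Let $r'$ be the extension of $r_i$ by zeros to length $\eta$. Then $r'\in D$, and $r'\in M$ because $i,\eta<\delta$.
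\end{proof}

Starting from $p_0=p$, apply the claim repeatedly to get conditions $p_0\subsetneq p_1\subsetneq\cdots$ from $M$ which enter every dense open set in $M$. Their union $q$ has length $\delta$ and forces $\delta\in\dot C$. It also forces $e_t(|p_n|)=|p_{n+1}|$ for all $n$. So $q$ forces that $t\in A_{|p|}$ and $\Ht(t)\in\dot C$, as desired.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:split}]
(1) We use the fact that every subtree of $T$ in $V^{\mb P}$ contains a subtree from $V$. This goes back to Baumgartner's work on bases for Aronszajn trees \cite{bases}; here is the argument. Let $p$ force that $\dot W$ is a subtree. For $r\le p$, the set $W_r=\{s\in T:r\Vdash s\in\dot W\}$ is downward closed, and it suffices to find $r\le p$ for which it is uncountable. Suppose there is none. Take $M$ containing these objects and let $\delta=M\cap\omg$. If $r\le p$ is in $M$ and $t\in T_\delta$, then $t\uhr\eta\notin W_r$ for some $\eta<\delta$. So some $r'\le r$ in $M$ forces $t\uhr\eta\notin\dot W$. Treating all $t\in T_\delta$ in turn and taking a lower bound, we force $\dot W\cap T_\delta=\emptyset$, a contradiction.

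In $V^{\mb P}$, let $(U_i)_{i<\omg}$ list the downward closed subsets of $T$ which belong to $V$. Let a subtree $W$ and a map $h$ be given. Then $W$ contains a subtree from $V$, and hence an uncountable antichain $A\in V$. Take $i$ with $U_i=\{s:s<a\text{ for some }a\in A\}$. Any $w\in A$ of height above $h(i)$ satisfies $w\uhr h(i)\in U_i$ and $w\notin U_i$.

(2) Let $K\subseteq L$ be Countryman, and write $K^2=\bigcup_{n<\oo}R_n$ with each $R_n$ a chain. Let $T$ be the subtree of $T(L)$ formed by the nodes which meet $K$. Put
\[
U_n=\{t\in T:R_n\cap(t\times t)\neq\emptyset\}
\]
for $n<\oo$, and $U_i=\emptyset$ for $i\ge\oo$. These sets are downward closed.

Let a subtree $W\subseteq T$ and a map $h$ be given. Pick $u\in W$ of height $\sup_{n<\oo}h(n)$ with uncountably many extensions in $W$. Let $B$ be a countable cofinal and coinitial subset of $K\cap u$, and pick $w\in W$ above $u$ whose height exceeds all ordinals in $B$. The set $w$ is convex, meets $K\cap u$ and misses $B$. So it lies strictly between two points $x\tri y$ of $B$.

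Take $n$ with $(x,y)\in R_n$. Then $u\in U_n$, so $w\uhr h(n)\in U_n$. Any $(x',y')\in w\times w$ satisfies $x\tri x'$ and $y'\tri y$, so it is incomparable with $(x,y)$ and cannot be in $R_n$. Hence $w\notin U_n$.
\end{proof}

\section{Open problems}

The inaccessible cardinal in Theorem \ref{thm:none} was used only to apply Lemma \ref{lm:split}(1) to the trees of every intermediate model.

\begin{prob}
Can a model of $\dia$ in which all strongly surjective linear orders are countable be obtained without large cardinals?
\end{prob}

A strongly surjective Suslin line exists under $\dia^+$ by \cite{soukup}, and need not exist under $\dia$ by Theorem \ref{thm:nolarge}. One natural case lies between these.

\begin{prob}
Does $\dia^*$ imply that there is a strongly surjective Suslin line?
\end{prob}

\begin{center}
$\star$
\end{center}

Soukup's question about the Sacks and Miller models is not settled by our results. By Theorem \ref{thm:exist}, a positive answer to the following problem cannot be reached by adding Cohen reals to a model of CH.

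\begin{prob}
Is it consistent with $2^{\aleph_0}>\aleph_1$ that every strongly surjective linear order is countable?
\end{prob}

\end{document}
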